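\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\Ism{I_{\mathrm{sm}}}
\newcommand\Iterm{I_{\mathrm{term}}}
\newcommand\Ist{I_{\mathrm{st}}}
\newcommand\reg{\mathrm{reg}}
\DeclareMathOperator\idx{idx}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\divi{div}
\DeclareMathOperator\id{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Global and local indices of Calabi--Yau varieties}
\author{Claude}
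\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masamura proved that the index of a smooth Calabi--Yau $n$-fold is the index of a klt Calabi--Yau pair of dimension $n-1$ with standard coefficients, and conjectured the same for terminal $n$-folds.
We prove this when all local indices are at most $2s_{n-1}-2$, where $(s_i)$ is Sylvester's sequence, and in particular for all Gorenstein $n$-folds.
For large $n$ we allow local indices up to $(1/4-o(1))M_n$, where $M_n$ is the largest global index predicted by Esser, Totaro and Wang.
The proof has two parts: an index which does not occur in lower dimension is a local index, and every positive integer up to $(1/4-o(1))M_n$ does occur in dimension $n-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\C$ throughout.

A \emph{Calabi--Yau pair} is a projective pair $(X,B)$ with $K_X+B\sim_\Q0$.
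Its \emph{index} $\idx(X,B)$ is the order of $K_X+B$ modulo linear equivalence.
Its \emph{local index} $\idx_x(X,B)$ at a closed point $x$ is the least $r\ge1$ for which $r(K_X+B)$ is Cartier near $x$.
The local indices divide the index.

The indices of lc Calabi--Yau pairs with given dimension and coefficients have recently been shown to be bounded \cite{OAI26a,HLS26}.
We are concerned with the finer question of which integers occur.
Let $\Ism(n)$ and $\Iterm(n)$ be the sets of indices of smooth and of terminal Calabi--Yau $n$-folds.
Let $\Ist(n)$ be the set of indices of $n$-dimensional klt Calabi--Yau pairs with \emph{standard coefficients} $1-1/b$, $b\in\Z_{\ge1}$, and put $\Ist(0)=\{1\}$.
Masamura compared these sets.

\begin{thm}[{\cite[Theorem 1.5]{Mas23}}]\label{masamura}
For every $n\ge1$ we have $\Ism(n)\subseteq\Ist(n-1)\subseteq\Iterm(n)$.
The three sets coincide if $n\le3$.
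\end{thm}

\begin{conj}[{\cite[Conjecture 1.4]{Mas23}}]\label{conj}
For every $n\ge1$ we have $\Ist(n-1)=\Iterm(n)$.
\end{conj}

The inclusion which is in question, $\Iterm(n)\subseteq\Ist(n-1)$, is thus known for the indices of smooth varieties.
To measure the distance from the smooth case, define
\[
\Iterm(n;r)=\left\{\idx(X)\;\middle|\;
\begin{array}{l}
X\text{ is a terminal Calabi--Yau $n$-fold,}\\
\idx_x(X)\le r\text{ for all }x\in X
\end{array}\right\}.
\]
These sets increase with $r$, their union is $\Iterm(n)$, and $r=1$ is the Gorenstein case.
Let $s_0=2$, $s_{i+1}=s_i(s_i-1)+1$ be Sylvester's sequence, and put
\[
M_n=(s_{n-1}-1)(2s_{n-1}-3).
\]
Esser, Totaro and Wang showed that $M_n\in\Ist(n-1)$, and they conjecture that it is the largest element of $\Ist(n-1)$ and of $\Iterm(n)$ \cite[Theorem 3.3, Conjectures 3.4, 4.2]{ETW22}.
Singh proved that $M_n\in\Ism(n)$ \cite{Sin25}.
One therefore expects that $\Iterm(n)=\Iterm(n;M_n)$.

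Let $J(d)$ be the set of orders of the scalars by which automorphisms of finite order act on $H^0(V,K_V)$, where $V$ runs over the smooth projective $d$-folds with $K_V\sim0$.
Our main result replaces each inclusion of Theorem~\ref{masamura} by an equality.

\begin{thm}\label{main}
Let $n\ge2$. Then
\[
\Ism(n)=J(n-1)\subseteq\Ist(n-1)=\Iterm(n;r)
\]
in each of the following cases:
\begin{enumerate}
\item $1\le r\le2s_{n-1}-2$;
\item $1\le r\le(1/4-\varepsilon)M_n$, where $\varepsilon>0$ and $n$ is sufficiently large in terms of $\varepsilon$.
\end{enumerate}
\end{thm}

For $n=4,5,6$ the bound in (1) is $84$, $3612$, $6526884$.
The bound in (2) is within a factor $4+o(1)$ of the largest local index which is expected to exist.
Theorem~\ref{main} follows from two independent results.
The first holds for all klt pairs with standard coefficients.

\begin{thm}[Theorem~\ref{local global}]\label{intro local}
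Let $(X,B)$ be a klt Calabi--Yau pair of dimension $n\ge1$ with standard coefficients and index $m$.
If $m\notin\Ist(n-1)$, then $H^1(X,\cO_X)=0$ and $\idx_x(X,B)=m$ for some $x\in X$.
Consequently, $m$ lies in $\Ist(n-1)$ if and only if every local index of $(X,B)$ does.
\end{thm}

The second says that $\Ist(n-1)$ has no gaps in the first quarter of its expected range.

\begin{thm}[Corollary~\ref{small range}, Theorem~\ref{large range}]\label{intro range}
Let $n\ge2$. The set $\Ist(n-1)$ contains every positive integer $m\le2s_{n-1}-2$.
If $\varepsilon>0$ and $n$ is sufficiently large in terms of $\varepsilon$, then it contains every positive integer $m\le(1/4-\varepsilon)M_n$.
\end{thm}

\begin{rem}
The corresponding step in \cite[Theorem 1.8]{Mas23} treats the integers with $\varphi(m)\le2n$.
An expansion $1=\sum_{i=0}^n1/b_i$ gives a Calabi--Yau pair $(\mathbb P^{n-1},\sum(1-1/b_i)H_i)$, so the results of \cite{OAI26b} on Egyptian fractions give a range $m\le\exp(e^{cn})$ for some $c>0$ and large $n$.
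If $M_n$ is indeed the largest index, then the range in Theorem~\ref{intro range} is optimal up to the constant $1/4$.
For the parallel problem of Fano indices of weighted projective spaces, see \cite{Liu26}.
\end{rem}

We do not prove Conjecture~\ref{conj} in full for any $n\ge4$.
By the results above, a counterexample must have a singular point whose local index equals the global index and exceeds the bounds of Theorem~\ref{intro range}.
In the first open dimension we can say more.

\begin{cor}[Proposition~\ref{fourfold}]
Let $X$ be a terminal Calabi--Yau $4$-fold with $\idx(X)\notin\Ist(3)$.
Then $X$ has a point of index greater than $84$, and $X$ is a quasi-\'etale quotient of a strict Calabi--Yau or irreducible symplectic $4$-fold.
\end{cor}

Here is an outline of the proofs.
For Theorem~\ref{intro local} we follow the strategy of Beauville \cite{Bea83} and Masamura, which combines the decomposition theorem with the Lefschetz formula.
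We write $X$ as a Galois quotient of a product, using the singular decomposition theorem, and take a deck transformation $g$ acting on the volume form with order $m$.
A fixed point of $g$ gives a point of index $m$.
If there is none, then a factor of the product can be replaced by a variety of smaller dimension.

For Theorem~\ref{intro range} we construct toric hypersurfaces which realize the index $ua+u'b$.
Here $u$ and $u'$ belong to an explicit set of integers, and $a\le u'$ and $b\le u$ are coprime.
The case $u=u'=s_{n-1}-1$ contains the index $M_n$ of \cite{ETW22}.
The key point is that the explicit set contains many pairs of consecutive integers close to $s_{n-1}/2$.
For such a pair, $a$ and $b$ are found by dividing $m$ by $u$ with remainder.
An exponential sum estimate shows that they are coprime and of the right size for some choice of $u$.

\section{Preliminaries}

\subsection{Pairs and covers}

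For singularities of pairs we follow \cite{KM98}.
A \emph{$K$-trivial variety} is a projective variety $V$ with canonical singularities and $K_V\sim0$; a point is allowed.
A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one.
By purity, the quasi-\'etale covers of $V$ correspond to the subgroups of finite index in $\pi_1(V_\reg)$.
Quasi-\'etale covers of $K$-trivial (resp.\ terminal) varieties are $K$-trivial (resp.\ terminal), by \cite[Proposition 5.20]{KM98}.

\subsection{Automorphisms of $K$-trivial varieties}

An automorphism $g$ of finite order of a $K$-trivial variety $V$ acts on $H^0(V,K_V)$ by a root of unity $\chi(g)$.
The \emph{index} of $g$ is the order of $\chi(g)$.
The \emph{index} of a finite group $G$ of automorphisms is the order of the cyclic group $\chi(G)$.

\begin{lem}[{\cite[Corollary 2.51]{Kol13}, \cite[Proposition 2.3]{Mas23}}]\label{cover}
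Let $(X,B)$ be a klt Calabi--Yau pair with standard coefficients and index $m$.
Then there is a cyclic cover $p\colon Y\to X$ of degree $m$, the \emph{index-one cover}, such that $Y$ is $K$-trivial, $K_Y=p^*(K_X+B)$, and the Galois group has index $m$.

Conversely, the quotient of a $K$-trivial variety by a finite group of index $m$, with its branch boundary, is a klt Calabi--Yau pair with standard coefficients and index $m$.
\end{lem}

Thus $\Ist(d)$ is the set of indices of automorphisms of finite order of $K$-trivial $d$-folds.
In particular $J(d)\subseteq\Ist(d)$, and both sets are closed under passing to divisors.

\begin{lem}\label{product}
Let $V_1,\dots,V_k$ be $K$-trivial varieties with $\sum\dim V_i\le d$, and let $g_i$ be an automorphism of $V_i$ of finite order and index $m_i$.
Then every divisor of $\lcm(m_1,\dots,m_k)$ lies in $\Ist(d)$.
It lies in $J(d)$ if the $V_i$ are smooth.
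\end{lem}

\begin{proof}
Multiply $\prod V_i$ by elliptic curves to reach dimension $d$.
The group $\prod\langle g_i\rangle$ acts on this variety with index $\lcm(m_1,\dots,m_k)$, so it has an element of each index dividing this number.
\end{proof}

\begin{lem}\label{cm}
For every $l\ge1$ there is an abelian variety of dimension at most $l/2$ with an automorphism of finite order and index $l$.
\end{lem}

\begin{proof}
For $l=1$ take a point.
A sum of integers $\ge2$ is at most their product, so by taking products we may assume that $l$ is a power of a prime $p$.
Put $l'=l$ if $p$ is odd and $l'=2l$ if $p=2$, and let $\zeta$ be a primitive $l'$-th root of unity.
Let $\Sigma\subset(\Z/l'\Z)^\times$ be a set of representatives modulo $\pm1$, that is, a CM type of $\Q(\zeta)$.
The abelian variety $\C^\Sigma/\Z[\zeta]$ has dimension $\varphi(l')/2\le l/2$.
Multiplication by $\zeta$ acts on its volume form by $\zeta^c$, where $c=\sum_{i\in\Sigma}i$.

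Exchanging $1$ and $-1$ in $\Sigma$ changes $c$ by $\pm2$.
So we may assume that $p\nmid c$ if $p$ is odd, and that $4\nmid c$ if $p=2$.
Then the order of $\zeta^c$ is a multiple of $l$, and a power of the automorphism has index $l$.
\end{proof}

\begin{rem}
For $l=35$ the construction gives an abelian variety of dimension $5$, while $\varphi(35)=24$.
So the inequality $\varphi(m)\le2\dim A$ of \cite[Proposition 2.10]{Mas23} does not hold for all abelian varieties.
We do not use it.
Our proof recovers the first inclusion of Theorem~\ref{masamura} without it.
\end{rem}

\subsection{Singular Beauville--Bogomolov decomposition}

We write $\Omega_W^{[p]}$ for the sheaf of reflexive $p$-forms on $W$.

\begin{defi}[{\cite[Definition 8.16]{GKP16}}]
Let $W$ be a $K$-trivial variety of dimension at least $2$.
It is \emph{strict Calabi--Yau} if $H^0(W',\Omega_{W'}^{[p]})=0$ for all $0<p<\dim W$ and all quasi-\'etale covers $W'\to W$.
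It is \emph{irreducible symplectic} if it has a reflexive $2$-form, non-degenerate on $W_\reg$, whose pullback generates the algebra of global reflexive forms on every quasi-\'etale cover.
In both cases we say that $W$ is \emph{of irreducible type}.
\end{defi}

Being of irreducible type passes to quasi-\'etale covers.
If $W$ is of irreducible type, then $H^0(W,\Omega_W^{[1]})=0$, and $H^0(W,T_W)=0$ since $T_W\simeq\Omega_W^{[\dim W-1]}$.
Also $H^1(W,\cO_W)=0$, because $W$ has rational singularities and a resolution has no $1$-forms.
The sheaf $T_W$ is stable \cite[Proposition 8.20]{GKP16}, so $\End(T_W)=\C$.

The next theorem is due to H\"oring and Peternell, building on work of Druel and of Greb, Guenancia and Kebekus.

\begin{thm}[{\cite[Theorem 1.5]{HP19}}]\label{bb}
Every $K$-trivial variety has a quasi-\'etale cover which is a product of an abelian variety and of varieties of irreducible type.
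\end{thm}

We need a Galois version, in which the deck transformations respect the factors.
For smooth varieties this goes back to \cite[\S3]{Bea83}.

\begin{prop}\label{galois}
Let $(X,B)$ be a klt Calabi--Yau pair with standard coefficients and index $m$.
There is a finite Galois morphism
\[
\pi\colon\tilde X=W_0\times W_1\times\dots\times W_k\to X
\]
with group $G$ such that:
\begin{enumerate}
\item $W_0$ is an abelian variety, possibly a point, and $W_1,\dots,W_k$ are of irreducible type;
\item $\tilde X$ is a quasi-\'etale cover of the index-one cover of $(X,B)$, and $G$ has index $m$;
\item each $g\in G$ has the form
\[
g(w_0,\dots,w_k)=(g_0(w_0),g_1(w_{\tau(1)}),\dots,g_k(w_{\tau(k)})),
\]
where $\tau=\tau_g$ is a permutation of $\{1,\dots,k\}$ and the $g_i$ are isomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be the index-one cover.
Let $P=P_0\times\dots\times P_k\to Y$ be a cover as in Theorem~\ref{bb}, with $P_0$ the abelian factor.
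Let $Z$ be the normalization of $X$ in a Galois closure of $\C(P)/\C(X)$, and let $H$ be the Galois group.
Since $Y\to X$ is Galois, $\C(Z)$ is a compositum of extensions of $\C(Y)$ which are unramified over $Y_\reg$.
Hence $Z\to Y$ and $Z\to P$ are quasi-\'etale.

A subgroup of finite index in $\pi_1(P_\reg)=\prod\pi_1((P_i)_\reg)$ contains a product of subgroups of finite index.
So there are quasi-\'etale covers $P_i'\to P_i$ such that $P'=\prod P_i'\to P$ factors through $Z$.
Let $Z\to W_i\to P_i$ be the Stein factorization.
The Stein factorization of $P'\to P_i$ is $P_i'$, so $P_i'\to P_i$ factors through $W_i$.
Therefore $W_i\to P_i$ is quasi-\'etale, which gives (1).
With $\tilde X=\prod W_i$ we obtain quasi-\'etale covers $Z\to\tilde X\to P\to Y$.

We claim that $H$ permutes the subfields $\C(W_i)$ of $\C(Z)$ and preserves $\C(W_0)$.
We have $T_Z=\bigoplus\cE_i$, where $\cE_i$ is the reflexive pullback of $T_{P_i}$.
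Pulling back to $P'_\reg$ and using the K\"unneth formula, we get
\[
\Hom(\cE_i,\cE_j)\subseteq H^0(P_i',\Omega^{[1]}_{P_i'})\otimes H^0(P_j',T_{P_j'})=0\qquad(i\ne j).
\]
In the same way, $\End(\cE_i)=\C$ and $H^0(Z,\cE_i)=0$ for $i\ge1$.
The sheaf $\cE_0$ is free.
Thus $\End(T_Z)$ is the product of the matrix algebra $\End(\cE_0)$ and $\C^k$, and the nonzero $\cE_i$ are the images of its primitive central idempotents.
So $H$ permutes the $\cE_i$.
It preserves $\cE_0$, because the other summands have no sections.
Now $\C(W_i)$ is the algebraic closure of $\C(P_i)$ in $\C(Z)$, which is the field of rational functions annihilated by $\bigoplus_{j\ne i}\cE_j$.
The claim follows.

By the claim, $H$ preserves the compositum $\C(\tilde X)$ of the fields $\C(W_i)$.
Hence the finite morphism $\tilde X\to X$ is Galois.
Its group $G$ surjects onto that of $Y\to X$, and $H^0(\tilde X,K_{\tilde X})=H^0(Y,K_Y)$, so (2) holds.
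The claim also shows that each component of $g\in G$ depends on only one factor on a dense open set, and hence everywhere.
This gives (3).
\end{proof}

\subsection{Automorphisms without fixed points}

The following lemma extends \cite[Corollary 2.9]{Mas23} to singular varieties.

\begin{lem}\label{lefschetz}
Let $W$ be of irreducible type, and let $h$ be an automorphism of $W$ of finite order with no fixed point.
Then the index of $h$ is at most $\dim W$.
\end{lem}

\begin{proof}
Let $W'\to W$ be an equivariant projective resolution.
The lift of $h$ has no fixed point, so $\sum_p(-1)^p\operatorname{tr}(h^*|H^p(W',\cO_{W'}))=0$ by the holomorphic Lefschetz formula \cite[Theorem (4.6)]{AS68}.
Reflexive forms on $W$ extend to $W'$ by \cite[Theorem 1.4]{GKKP11}.
By Hodge symmetry we obtain
\[
\sum_p(-1)^p\operatorname{tr}\bigl(h^*|H^0(W,\Omega_W^{[p]})\bigr)=0.
\]
If $W$ is strict Calabi--Yau, this gives $\chi(h)=\pm1$.
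Suppose that $W$ is irreducible symplectic of dimension $2e$, and that $h$ multiplies the symplectic form by $\lambda$.
Then $1+\lambda+\dots+\lambda^e=0$, so the order of $\chi(h)=\lambda^e$ divides $e+1\le2e$.
\end{proof}

\subsection{Toric hypersurfaces}

The next proposition is a form of a known construction from mirror symmetry.
That the hypersurface is $K$-trivial is a case of \cite[Theorem 1]{ACG15}, which extends work of Batyrev; see also \cite{BS20}.
Toric symmetries of hypersurfaces were used to produce large indices in \cite{ETW22}.
We include the proof.

\begin{prop}\label{toric}
Let $d\ge1$, and let $w\in\Z_{>0}^{d+2}$ be a primitive vector whose entries have sum $m$.
Suppose that $v_0,\dots,v_{d+1}\in\Z_{\ge0}^{d+2}$ are linearly independent, that $w\cdot v_j=m$ for all $j$, and that $\mathbf 1=(1,\dots,1)$ is a linear combination of the $v_j$ with positive coefficients.
Then $m\in\Ist(d)$.
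\end{prop}

\begin{proof}
Since $w$ is primitive, $T=\{t\in(\C^\times)^{d+2}\mid\prod t_i^{w_i}=1\}$ is a torus of dimension $d+1$.
Its lattice of one-parameter subgroups is $L=\{\rho\in\Z^{d+2}\mid w\cdot\rho=0\}$.
Write $\min\rho$ for the smallest entry of $\rho$.
As $w$ is positive, $\min\rho\le-1$ for every nonzero $\rho\in L$.

The vectors $\rho_j=v_j-\mathbf 1\in L$ are the vertices of a simplex with $0$ in its interior.
They satisfy $\min\rho_j=-1$, so they are primitive.
The cones over the faces of the simplex define a $\Q$-factorial projective toric variety $P$ of Picard number one.
Take a toric resolution $\nu\colon P'\to P$ such that $\rho\mapsto\min\rho$ is linear on each cone of $P'$.
Denote the invariant prime divisors of $P'$ by $D_\rho$, with $\rho$ primitive.

Let $f=\sum c_it_i$ with general $c_i\in\C$.
On $P'$ we have
\[
\divi(f)=Y'+\sum_\rho(\min\rho)D_\rho,
\]
where $Y'$ is a general member of a base-point-free linear system.
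So $Y'$ is smooth and $Y'+\sum D_\rho$ has simple normal crossings.
If $\Omega$ is an invariant volume form on $T$, then
\[
\divi(\Omega/f)=-Y'+F,\qquad F=\sum_\rho(-1-\min\rho)D_\rho .
\]
The divisor $F$ is effective and $\nu$-exceptional.
Put $Y=\nu_*Y'$.
Then $K_P+Y\sim0$ and $K_{P'}+Y'=\nu^*(K_P+Y)+F$.
Hence $(P,Y)$ is plt, and $Y$ is normal by \cite[Proposition 5.51]{KM98}.
It is connected because it is ample, so it is irreducible.

The different of $(P,Y)$ on $Y$ is $-\nu_*(F|_{Y'})$.
It is effective \cite[\S4.1]{Kol13}, so it is zero.
The residue $\omega$ of $\Omega/f$ on $Y'$ therefore has an effective divisor $F|_{Y'}$ which is exceptional over $Y$.
This shows that $Y$ is $K$-trivial.

Finally, let $\zeta$ be a primitive $m$-th root of unity.
Then $g=(\zeta,\dots,\zeta)$ lies in $T$, and $g^*f=\zeta f$ and $g^*\Omega=\Omega$.
So $g$ preserves $Y$ and $g^*\omega=\zeta^{-1}\omega$.
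By Lemma~\ref{cover}, $m\in\Ist(d)$.
\end{proof}

\section{Existence of Calabi--Yau pairs with prescribed indices}

This section proves Theorem~\ref{intro range}.
Fix $d\ge1$ and put $N=s_d-1$.
The recursion for Sylvester's sequence gives
\begin{equation}\label{sylvester}
N=s_0s_1\cdots s_{d-1},\qquad\sum_{j=0}^{d-1}\frac1{s_j}=1-\frac1N .
\end{equation}
Multiplying the second identity by $N$, we see that $N/s_j\equiv-1\pmod{s_j}$.

\begin{defi}
A positive integer $u$ is \emph{admissible} if
\[
u=N\Bigl(1-\sum_{j=0}^{d-1}\frac{e_j}{s_j}\Bigr)
\]
for some integers $e_0,\dots,e_{d-1}\ge0$.
\end{defi}

In this case $e_j<s_j$ and $u\equiv e_j\pmod{s_j}$.
So $\lfloor u/s_j\rfloor=(u-e_j)/s_j$, and
\begin{equation}\label{floors}
\sum_{j=0}^{d-1}\Bigl\lfloor\frac u{s_j}\Bigr\rfloor
=u\Bigl(1-\frac1N\Bigr)-\Bigl(1-\frac uN\Bigr)=u-1 .
\end{equation}

\begin{prop}\label{two parameter}
Let $u$ and $u'$ be admissible, with $u\ge s_{d-1}$.
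Let $a$ and $b$ be coprime integers with $1\le a\le u'$ and $1\le b\le u$.
Then $ua+u'b\in\Ist(d)$.
\end{prop}

\begin{proof}
Let $(e_j)$ and $(e_j')$ be the integers attached to $u$ and $u'$, and put $m=ua+u'b$.
Give variables $x_0,\dots,x_{d-1},y,z$ the weights
\[
\deg x_j=\Bigl\lfloor\frac u{s_j}\Bigr\rfloor a+\Bigl\lfloor\frac{u'}{s_j}\Bigr\rfloor b
=\frac{m-e_ja-e_j'b}{s_j},\qquad\deg y=a,\qquad\deg z=b .
\]
The weights are positive because $u\ge s_{d-1}$.
They form a primitive vector because $\gcd(a,b)=1$, and their sum is $m$ by \eqref{floors}.
The $d+2$ monomials
\[
x_j^{s_j}y^{e_j}z^{e_j'}\quad(0\le j<d),\qquad y^{u+b}z^{u'-a},\qquad y^{u-b}z^{u'+a}
\]
have degree $m$ and nonnegative exponents.
Let $v_0,\dots,v_{d+1}$ be their exponent vectors, in this order.
Their determinant is
\[
N\bigl((u+b)(u'+a)-(u-b)(u'-a)\bigr)=2Nm\ne0 .
\]
By the definition of admissibility,
\[
\sum_{j=0}^{d-1}\frac1{s_j}v_j+\frac1{2N}(v_d+v_{d+1})=\mathbf 1 .
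\]
So Proposition~\ref{toric} applies.
\end{proof}

For example, let $d=3$, so that $N=42$.
The choice $(u,u',a,b)=(21,22,21,20)$ gives the weights $(430,287,123,21,20)$ and shows that the prime $881$ lies in $\Ist(3)$.

\begin{cor}\label{small range}
If $1\le a,b\le N$ are coprime, then $N(a+b)\in\Ist(d)$.
Every positive integer $m\le2N$ lies in $\Ist(d)$.
\end{cor}

\begin{proof}
The first statement is the case $u=u'=N$ of Proposition~\ref{two parameter}.
For the second, take $(a,b)=(1,1)$ if $m\le2$.
Take $(a,b)=((m-1)/2,(m+1)/2)$ if $m\ge3$ is odd, and $(a,b)=(1,m/2-1)$ if $m\ge4$ is even.
Since $N$ is even, $m$ divides $N(a+b)$ in each case.
\end{proof}

To reach all integers up to a constant multiple of $N^2$, we must vary $u$ and $u'$.
We use two classical estimates.
Write $\{x\}$ for the fractional part of $x$ and $|\Theta|$ for the length of an interval $\Theta$, and let $U\ge1$ be an integer.

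Van der Corput's estimate \cite[Theorem 5.11]{Tit86} concerns a real $C^3$ function $f$ on $[0,U]$ with $0<\lambda\le f'''\le C\lambda$.
It states that
\begin{equation}\label{vdc}
\sum_{t=1}^Ue^{2\pi if(t)}=O_C\bigl(U\lambda^{1/6}+U^{1/2}\lambda^{-1/6}\bigr).
\end{equation}
The Erd\H os--Tur\'an inequality \cite[Corollary 1.1]{Mon94} concerns real numbers $x_1,\dots,x_U$, an interval $\Theta\subseteq[0,1)$ and an integer $H\ge1$.
It states that
\begin{equation}\label{et}
\Bigl|\#\{t\mid\{x_t\}\in\Theta\}-U|\Theta|\Bigr|
\le\frac U{H+1}+3\sum_{k=1}^H\frac1k\Bigl|\sum_{t=1}^Ue^{2\pi ikx_t}\Bigr| .
\end{equation}

\begin{lem}\label{sieve}
Let $0<\eta\le1/4$, and let $q$ be an integer which is sufficiently large in terms of $\eta$.
Put $Q=q(q-1)/2$ and $u_t=Q-t(q-1)$.
Let $m$ be an integer with $Q^2/2\le m\le2Q^2$, and let $\Theta\subseteq[0,1)$ be an interval with $|\Theta|\ge\eta$.
Then there is an integer $t$ with $1\le t\le\eta q$ such that
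\[
\{m/u_t\}\in\Theta\qquad\text{and}\qquad\gcd(\lfloor m/u_t\rfloor,m)=1 .
\]
\end{lem}

\begin{proof}
All implied constants below are absolute.
Put $U=\lfloor\eta q\rfloor$ and $F(t)=m/u_t$ for real $t\in[0,U]$.
On this interval $Q/2\le u_t\le Q$, and hence
\[
1\le F\le4Q,\qquad F'=\frac{m(q-1)}{u_t^2}\ge1,\qquad F'''=\frac{6m(q-1)^3}{u_t^4}\asymp\frac1q .
\]
For an integer $h\ge1$, let $A_h$ be the number of $t\in\{1,\dots,U\}$ such that $\{F(t)\}\in\Theta$ and $h$ divides $\lfloor F(t)\rfloor$.
We claim that
\begin{equation}\label{count}
A_h=\frac{U|\Theta|}h+O(q^{11/12}\log q).
\end{equation}

Suppose first that $h>q^{3/2}$.
The numbers $\lfloor F(t)\rfloor$ are distinct positive integers not exceeding $4Q$, so $A_h\le4Q/h\le2q^{1/2}$.
Since $U|\Theta|/h\le1$, the claim holds.

Suppose now that $h\le q^{3/2}$.
The two conditions defining $A_h$ together say that $\{F(t)/h\}\in h^{-1}\Theta$.
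Put $H=\lfloor q^{1/2}\rfloor$.
For $1\le k\le H$, the third derivative of $kF/h$ is comparable to $k/(hq)$, and
\[
q^{-5/2}\le\frac k{hq}\le q^{-1/2}.
\]
By \eqref{vdc},
\[
\sum_{t=1}^Ue^{2\pi ikF(t)/h}=O\bigl(q\cdot q^{-1/12}+q^{1/2}\cdot q^{5/12}\bigr)=O(q^{11/12}).
\]
So \eqref{count} follows from \eqref{et}.

Let $\ell$ be the number of distinct prime factors of $m$, and let $\mu$ be the M\"obius function.
The number of integers $t$ with the required properties is
\[
\sum_{h\mid m}\mu(h)A_h=U|\Theta|\frac{\varphi(m)}m+O(2^\ell q^{11/12}\log q).
\]
Since $m\le q^4$, the divisor bound gives $2^\ell=O(q^{1/30})$.
Also $\varphi(m)/m\ge2^{-\ell}$.
So the main term is at least a positive constant times $\eta^2q^{58/60}$, while the error is $O(q^{57/60}\log q)$.
The sum is therefore positive for large $q$.
\end{proof}

\begin{thm}\label{large range}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$.
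Then every positive integer $m\le(1/4-\varepsilon)M_n$ lies in $\Ist(n-1)$.
\end{thm}

\begin{proof}
We may assume that $\varepsilon\le1/10$.
Put $d=n-1$, $q=s_{d-1}$ and $Q=N/2=q(q-1)/2$.
Then $M_n=N(2N-1)<8Q^2$, so $m\le(2-4\varepsilon)Q^2$.
The set $\Ist(d)$ is closed under passing to divisors.
After multiplying $m$ by a power of $2$, we may therefore assume that $\gamma=m/Q^2$ satisfies
\[
1-2\varepsilon\le\gamma\le2-4\varepsilon .
\]
In particular, $[\gamma/2-\varepsilon,\gamma/2+\varepsilon]\subset(0,1)$.

Apply Lemma~\ref{sieve} with $\eta=\varepsilon/20$ and $\Theta=[\gamma/2,\gamma/2+\varepsilon]$.
Let $t$ be the resulting integer, and put $u=u_t$.
By \eqref{sylvester},
\[
u=N\Bigl(1-\frac1{s_0}-\frac t{s_{d-1}}\Bigr),\qquad
u+1=N\Bigl(1-\sum_{j=1}^{d-1}\frac1{s_j}-\frac t{s_{d-1}}\Bigr).
\]
So both $u$ and $u+1$ are admissible.
Moreover $u\ge Q/2\ge s_{d-1}$.

Put $\theta=\{m/u\}\in\Theta$, and define integers
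\[
b=u\theta,\qquad a=\lfloor m/u\rfloor-b .
\]
Then $m=ua+(u+1)b$ and $0<b<u$.
A common divisor of $a$ and $b$ divides both $\lfloor m/u\rfloor$ and $m$, so $\gcd(a,b)=1$.

It remains to bound $a$.
We have
\[
a=\frac mu-(u+1)\theta=(u+1)(\gamma'-\theta),\qquad\text{where }\gamma'=\frac m{u(u+1)} .
\]
Since $(1-2\eta)Q\le u<u+1\le Q$, we get $\gamma\le\gamma'\le\gamma(1-2\eta)^{-2}\le\gamma+\varepsilon$.
Hence $\gamma'-\theta\in[\gamma/2-\varepsilon,\gamma/2+\varepsilon]$, and so $0<a<u+1$.
Proposition~\ref{two parameter} with $u'=u+1$ shows that $m\in\Ist(d)$.
\end{proof}

\section{Indices of singular Calabi--Yau varieties}

We now prove Theorems~\ref{intro local} and~\ref{main}.
The following proposition lists the situations in which the dimension can be lowered.

\begin{prop}\label{drop}
In the setting of Proposition~\ref{galois}, let $n=\dim X\ge1$, and let $g\in G$ have index $m$.
Assume one of the following:
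\begin{enumerate}
\item the permutation $\tau_g$ is not the identity;
\item the linear part of $g_0$ has the eigenvalue $1$;
\item $g$ has no fixed point on $\tilde X$.
\end{enumerate}
Then $m\in\Ist(n-1)$.
If $\tilde X$ is smooth, then $m\in J(n-1)$.
\end{prop}

\begin{proof}
In each case we apply Lemma~\ref{product} to abelian varieties and factors of $\tilde X$.
These are all smooth if $\tilde X$ is, so the two assertions are proved together.

(1) Choose a cycle of $\tau_g$ of length $e\ge2$.
Using the isomorphisms $g_i$ to identify the factors in this cycle, we may write $\tilde X=W^e\times V$ and $g=g'\times g''$, where
\[
g'(w_1,\dots,w_e)=(w_2,\dots,w_e,h(w_1)).
\]
As $(g')^e=h\times\dots\times h$, the automorphism $h$ has finite order.
We have $\chi(g)=\pm\chi(h)\chi(g'')$.
Let $E$ be an elliptic curve.
Since $\dim W\ge2$, we have $\dim W+1+\dim V\le n-1$.
Apply Lemma~\ref{product} to $(W,h)$, $(E,-1)$ and $(V,g'')$.

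From now on we may assume that $g=g_0\times\dots\times g_k$.
Then $m$ divides the least common multiple of the indices of the $g_i$.
So it suffices to find, for one $i$, an abelian variety of dimension less than $\dim W_i$ with an automorphism of finite order which has the same index as $g_i$.

(2) Write $g_0(x)=\alpha(x)+c$, where $\alpha$ is a group automorphism of finite order.
By assumption, $A=(\alpha-1)(W_0)$ is a proper abelian subvariety.
It is preserved by $\alpha$, and $\alpha$ acts trivially on $W_0/A$.
Hence $\chi(\alpha|_A)=\chi(g_0)$.

(3) Some $g_i$ has no fixed point.
If $i=0$, then $\alpha-1$ is not surjective, and we are in case (2).
If $i\ge1$, then the index $l$ of $g_i$ is at most $\dim W_i$ by Lemma~\ref{lefschetz}.
Lemma~\ref{cm} realizes $l$ on an abelian variety of dimension at most $l/2<\dim W_i$.
\end{proof}

\begin{thm}\label{local global}
Let $(X,B)$ be a klt Calabi--Yau pair of dimension $n\ge1$ with standard coefficients and index $m$.
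If $m\notin\Ist(n-1)$, then $H^1(X,\cO_X)=0$ and $\idx_x(X,B)=m$ for some $x\in X$.
Consequently, $m$ lies in $\Ist(n-1)$ if and only if every local index of $(X,B)$ does.
\end{thm}

\begin{proof}
Assume that $m\notin\Ist(n-1)$.
Take $\pi\colon\tilde X\to X$ as in Proposition~\ref{galois}, and an element $g\in G$ of index $m$.
None of the three conditions of Proposition~\ref{drop} holds.
Since (2) fails,
\[
H^1(X,\cO_X)=H^1(\tilde X,\cO_{\tilde X})^G=H^1(W_0,\cO_{W_0})^G=0 .
\]

Since (3) fails, $g$ fixes a point $\tilde x$.
Put $x=\pi(\tilde x)$ and $r=\idx_x(X,B)$.
Let $\sigma$ be a rational $r$-canonical form which generates $\cO_X(r(K_X+B))$ near $x$, and let $\omega$ be a volume form on $\tilde X$.
As $K_{\tilde X}=\pi^*(K_X+B)$, we have $\pi^*\sigma=\psi\,\omega^{\otimes r}$ with $\psi$ a unit at $\tilde x$.
The form $\pi^*\sigma$ is $G$-invariant, so $\chi(g)^r\,g^*\psi=\psi$.
Evaluating at $\tilde x$ gives $\chi(g)^r=1$.
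Thus $m\mid r$, and hence $r=m$.

For the last statement, recall that the local indices divide $m$ and that $\Ist(n-1)$ is closed under passing to divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the construction of \cite[Corollary 4.1]{ETW22} and \cite[Proposition 3.1]{Mas23}.
Let $V$ be a $K$-trivial variety of dimension $n-1$, with an automorphism $h$ of finite order and index $m$.
Let $h$ act on an elliptic curve $E$ by a translation of the same order.
The diagonal action on $V\times E$ is free.
So $X=(V\times E)/\langle h\rangle$ is canonical, $K_X$ is Cartier, and $\idx(X)=m$ by Lemma~\ref{cover}.
If $V$ is smooth, then so is $X$, and hence $J(n-1)\subseteq\Ism(n)$.
In general, $X$ has a projective crepant terminal model \cite[Corollary 1.4.3]{BCHM10}.
This model has index $m$ and a Cartier canonical divisor.
Hence $\Ist(n-1)\subseteq\Iterm(n;1)\subseteq\Iterm(n;r)$.

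Next, let $X$ be a smooth Calabi--Yau $n$-fold of index $m$.
If $m=1$, then clearly $m\in J(n-1)$.
Otherwise take the cover $\tilde X\to X$ of Proposition~\ref{galois}.
It is \'etale by purity, so $\tilde X$ is smooth and an element $g\in G$ of index $m$ has no fixed point.
Proposition~\ref{drop} gives $m\in J(n-1)$.
Thus $\Ism(n)=J(n-1)$, and this set is contained in $\Ist(n-1)$ by Lemma~\ref{cover}.

Finally, let $r$ satisfy (1) or (2).
By Corollary~\ref{small range} or Theorem~\ref{large range}, every positive integer up to $r$ lies in $\Ist(n-1)$.
Theorem~\ref{local global} now gives $\Iterm(n;r)\subseteq\Ist(n-1)$.
\end{proof}

\section{Indices of terminal Calabi--Yau fourfolds}

In dimension four, terminality also rules out every decomposable cover, whatever the local indices are.
We use three known bounds.
First, $\Iterm(3)=\Ist(2)$, and the largest element of this set is $66$ (\cite{MO98}, \cite[Proposition 3.2]{Mas23}).
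Second, an automorphism of finite order of a complex K3 surface has order at most $66$ \cite{Keu16}.
Third, if $\mathrm{GL}_{2a}(\Z)$ has an element of order $k$, then $\sum\varphi(p^e)\le2a$, where the sum is over the prime powers $p^e\ne2$ exactly dividing $k$.
This classical fact gives $k\mid4$ or $k\mid6$ for $a=1$, $k\le12$ for $a=2$, and $k\le60$ for $a=4$.

\begin{prop}\label{fourfold}
Let $X$ be a terminal Calabi--Yau $4$-fold whose index $m$ does not lie in $\Ist(3)$.
Then $m>84$, some point of $X$ has local index $m$, and the cover $\tilde X$ of Proposition~\ref{galois} is of irreducible type.
\end{prop}

\begin{proof}
The first two assertions follow from Corollary~\ref{small range} and Theorem~\ref{local global}.
Corollary~\ref{small range} also gives
\begin{equation}\label{fortytwo}
42l\in\Ist(3)\qquad\text{for }1\le l\le66 .
\end{equation}
Indeed, take $(a,b)=(1,l-1)$ for $2\le l\le42$, and $(a,b)=(41,l-41)$ for $43\le l\le66$.

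Let $g\in G$ have index $m$.
By Proposition~\ref{drop}, $g$ preserves each factor of $\tilde X$ and has a fixed point.
We choose the origin of $W_0$ so that $g_0$ is a group automorphism.
If $\tilde X$ is abelian, then $m\le60$, which is a contradiction.

Suppose that $\tilde X$ is neither abelian nor of irreducible type.
Then $\tilde X=W\times V$ and $g=g_W\times g_V$, where $W$ is of irreducible type of dimension $2$ or $3$, and $V$ is the only other factor.
Let $k$ be the order of $g_V$, put $h=g_W^k$, and let $m_0$ be the index of $h$.
As $g^k=h\times\id$, we have $m\mid km_0$.
The morphism $\tilde X\to X$ is quasi-\'etale, so $\tilde X$ and $\tilde X/\langle g^k\rangle=(W/\langle h\rangle)\times V$ are terminal.
Hence $W$, $V$ and $W/\langle h\rangle$ are terminal.
The cover $W\to W/\langle h\rangle$ is quasi-\'etale, so $m_0\in\Iterm(\dim W)$ by Lemma~\ref{cover}.

Assume that $\dim W=2$.
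Terminal surfaces are smooth, so $W$ is a K3 surface and $V$ is a K3 or abelian surface.
Thus $k\le66$.
The group $\langle h\rangle$ acts freely by purity, so $m_0\le2$ by Lemma~\ref{lefschetz}.
Then $m\mid42k$, and \eqref{fortytwo} gives $m\in\Ist(3)$, a contradiction.

Assume that $\dim W=3$.
Then $V$ is an elliptic curve, $m_0\in\Ist(2)$ and $m_0\le66$.
If $k\mid6$, then $m\mid42m_0$, and \eqref{fortytwo} again gives a contradiction.
So $k=4$.
Let $m_1\in\Ist(3)$ be the index of $g_W$.
Then $m\mid\lcm(4,m_1)$ and $m_0=m_1/\gcd(4,m_1)$.
If $4\mid m_1$, then $m\mid m_1$, so $m\in\Ist(3)$.
If $4\nmid m_1$, then $m_0$ is the odd part of $m_1$, so $m\mid\lcm(4,m_0)$.
As $4\in\Ist(1)$ and $m_0\in\Ist(2)$, Lemma~\ref{product} gives $m\in\Ist(3)$.
Both cases contradict the hypothesis.
\end{proof}

\end{document}
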